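\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On elementary proofs of some inequalities for radial and symmetric eigenvalues of the $p$-Laplacian on a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bobkov and Dr\'abek on the Dirichlet $p$-Laplacian. The first says that on a ball the $k$th variational eigenvalue lies strictly below the $k$th radial one for $k\ge 2$. The second says that on a disk the second radial eigenvalue and the first eigenvalue of the quarter-disk change their order as $p$ goes from $1$ to $+\infty$. As a consequence, a radial eigenvalue can have nonradial eigenfunctions. The proofs rest on explicit test functions, the mean value theorem and the planar isoperimetric inequality.
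\end{abstract}

\section{Introduction}
This note is concerned with the eigenvalue problem
\begin{equation}\label{D}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u &&\text{in } B_1,\\
u&=0 &&\text{on } \partial B_1,
\end{aligned}
\right.
\end{equation}
for the operator $\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p>1$. Here $B_R(z)\subset\mathbb{R}^N$, $N\ge2$, is the open ball with radius $R$ and center $z$, and $B_R=B_R(0)$.

We compare three families of eigenvalues of \eqref{D}. The first is the variational sequence $\lambda_k(B_1;p)$ of Dr\'abek and Robinson \cite{DR}, whose definition is recalled in Section~\ref{sec:prelim}. The second comes from the solution $\Phi\in C^1[0,+\infty)$ of
\begin{equation}\label{ode}
-(r^{N-1}|\Phi'|^{p-2}\Phi')'=r^{N-1}|\Phi|^{p-2}\Phi,\qquad \Phi(0)=1,\quad \Phi'(0)=0.
\end{equation}
The zeros of $\Phi$ form an unbounded sequence $\nu_1<\nu_2<\dots$, see \cite{dPM}. The $k$th \textit{radial eigenvalue} is $\mu_k(p):=\nu_k^p$, and its eigenfunction is $\Phi(\nu_k|x|)$. Bobkov and Dr\'abek related these two families as follows.

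\begin{theorem}[{\cite[Theorem 1.1]{BD}}]\label{thm:A}
If $N\ge2$, $p>1$ and $k\ge2$, then $\lambda_k(B_1;p)<\mu_k(p)$.
\end{theorem}

The case $k=2$ goes back to the computer-assisted work \cite{BDG} for $N=2$, and to \cite{ADS} for all $N$. The proofs in \cite{ADS,BD} move the inner nodal ball off center. They then use the monotonicity theorem of \cite{CM} for eccentric shells, an argument excluding critical points, and a deformation lemma. Later, Anoop, Bobkov and Sasi \cite{ABS} proved that this monotonicity is strict, which simplifies the deduction for $k=2$. Their proof needs two shape derivative formulas, boundary regularity and comparison principles. Related strict inequalities have been obtained by polarization combined with maximum or comparison principles \cite{AA,BK}.

We keep the idea of moving the inner ball, but we write the test function down: it is the minimum of two truncations of $|\Phi|$, one of them translated (Lemma~\ref{lem:slide}). Splitting a radial eigenfunction at its maximum and continuing the pieces by a constant is in the tradition of Payne and Weinberger \cite{PW} and Hersch \cite{Hersch}. We have not seen the two pieces recombined in this way before.

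For the remaining statements let $N=2$. The third family consists of the first Dirichlet eigenvalues $\tau_n(p)$ of the sectors of $B_1$ with angle $\pi/n$. Odd reflections extend the first eigenfunction of such a sector to an eigenfunction $\Psi_n$ of \eqref{D}, see \cite[Theorem 1.2]{ADS}. As in \cite{BD}, we write
$$
\lambda_\ominus(p):=\tau_1(p),\qquad \lambda_\oplus(p):=\tau_2(p),\qquad \lambda_\circledcirc(p):=\mu_2(p).
$$
The central result of \cite{BD} is that the order of these three numbers depends on $p$.

\begin{theorem}[{\cite[Theorem 1.3]{BD}}]\label{thm:B}
Let $N=2$. For some $p_0,p_1>1$ the following inequalities hold:
\begin{itemize}
\item[\normalfont(i)] $\lambda_\ominus(p)<\lambda_\circledcirc(p)<\lambda_\oplus(p)$ whenever $1<p<p_0$;
\item[\normalfont(ii)] $\lambda_\ominus(p)<\lambda_\oplus(p)<\lambda_\circledcirc(p)$ whenever $p>p_1$.
\end{itemize}
\end{theorem}

The only earlier proof known to us is the one in \cite{BD}. It determines the limits of the eigenvalues as $p\to1+$ and $p\to+\infty$, some of which had been observed numerically in \cite{Horak}. (For the radial eigenvalues as $p\to1+$, see also \cite{SS}.) This requires a minimax formula for $\mu_k(p)$, the limit theorems of \cite{JLM,KF}, and compactness arguments for the moving nodal domains. It also requires the description of convex Cheeger sets from \cite{KL} and the numerical solution of a transcendental equation. The first inequality in (i) is taken from \cite{BDG}.

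Our proof uses none of these, because exact limits are not needed. Two observations replace them. First, the mean value theorem gives one explicit lower bound for $\nu_2$ which is good enough at both ends of the range of $p$ (Lemma~\ref{lem:ode}). Second, the quarter-disk has the same area as $B_{1/2}$, so the isoperimetric inequality separates $\lambda_\oplus$ from $\lambda_\circledcirc$ near $p=1$ (Lemma~\ref{lem:Q}).

The crossings found in \cite{BD} follow from the same estimates.

\begin{corollary}[{\cite[Corollary 1.4 and Theorem 1.5]{BD}}]\label{cor}
Let $N=2$.
\begin{itemize}
\item[\normalfont(i)] We have $\lambda_\circledcirc(p_2)=\lambda_\oplus(p_2)$ for some $p_2\in[p_0,2)$, and this eigenvalue has at least three linearly independent eigenfunctions.
\item[\normalfont(ii)] If $k\ge3$, then $\mu_k(p_k)=\tau_n(p_k)$ for some $n\in\mathbb{N}$ and some $p_k>2$.
\end{itemize}
\end{corollary}

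The exact limits in \cite{BD}, and the result there on noncircular nodal sets, are neither used nor reproved here.

\section{Preliminaries}\label{sec:prelim}
For a bounded domain $\Omega\subset\mathbb{R}^N$, the variational eigenvalues are
\begin{equation}\label{minimax}
\lambda_k(\Omega;p):=\inf_h\max_{t\in S^{k-1}}\int_\Omega|\nabla h(t)|^p\,dx,
\end{equation}
where $h$ runs over the odd continuous maps from the unit sphere $S^{k-1}\subset\mathbb{R}^k$ to the set $\{u\in W_0^{1,p}(\Omega):\|u\|_{L^p}=1\}$. In particular, $\lambda_1(\Omega;p)$ is the minimum of the Rayleigh quotient $\int|\nabla u|^p\,dx/\int|u|^p\,dx$. Functions from $W_0^{1,p}(\Omega)$ are extended by zero, and we put
$$
J(u):=\int_{\mathbb{R}^N}\bigl(|\nabla u|^p-|u|^p\bigr)\,dx.
$$

The flux $r^{N-1}|\Phi'|^{p-2}\Phi'$ is strictly monotone on each nodal interval of $\Phi$, by \eqref{ode}. Hence each of the intervals $[0,\nu_1],[\nu_1,\nu_2],\dots$ contains exactly one critical point of $\Phi$, and it is the only maximum point of $|\Phi|$ in that interval.

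The first lemma is all that Theorem~\ref{thm:A} needs. It also follows from the deeper result \cite[Theorem 1.1]{ABS}.

\begin{lemma}\label{lem:slide}
Let $k\ge2$. There are a function $\varphi\in W_0^{1,p}(B_{\nu_k})$ with $J(\varphi)<0$ and a ball $B_\rho(z)\subset B_{\nu_k}$ of radius $\rho>\nu_{k-1}$ on which $\varphi=0$.
\end{lemma}
\begin{proof}
Put $a=\nu_{k-1}$ and $b=\nu_k$. Let $v(x)=|\Phi(|x|)|$ for $a\le|x|\le b$, and $v=0$ elsewhere. Multiplying \eqref{ode} by $\Phi$ and integrating over $(a,b)$ gives $J(v)=0$. Let $M=\max v$, attained on the sphere $|x|=c$. Split $v$ into the Lipschitz functions
$$
f=\begin{cases} v,&|x|\le c,\\ M,&|x|>c,\end{cases}
\qquad
g=\begin{cases} M,&|x|\le c,\\ v,&|x|>c.\end{cases}
$$
Choose $z$ with $|z|=b-c$, so that $B_c(z)\subset B_b$, and set
$$
f_z(x):=f(x-z),\qquad w:=\min\{f_z,g\}.
$$
Then $w$ vanishes on $\overline{B_a(z)}$ and outside $B_b$.

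For $0\le u\le M$ consider the nonnegative density $e(u):=|\nabla u|^p+M^p-u^p$. Almost everywhere, $e(w)$ equals one of $e(f_z)$ and $e(g)$. Both of these are positive on the nonempty open set $B_c(z)\setminus\overline{B_c}$, where $f_z<M$ and $g<M$. Therefore
$$
\int_{B_b}e(w)\,dx<\int_{B_b}\bigl(e(f_z)+e(g)\bigr)\,dx
=\int_{B_b}\bigl(e(f)+e(g)\bigr)\,dx=\int_{B_b}e(v)\,dx.
$$
The two equalities hold because $e(f)=0$ outside $B_c$ and $e(g)=0$ inside $B_c$. Subtracting $M^p|B_b|$, we get $J(w)<J(v)=0$. For small $\varepsilon>0$ the function $\varphi:=\max\{w-\varepsilon,0\}$ still satisfies $J(\varphi)<0$, and it vanishes on $B_\rho(z)$ for some $\rho\in(a,c)$.
\end{proof}

In the rest of this section $N=2$.

\begin{lemma}\label{lem:ode}
For all $p>1$ and $k\in\mathbb{N}$ we have $\nu_k\ge 2^{1/p}+(k-1)\bigl(1+(2/3)^{1/p}\bigr)$. In particular, $\nu_2\ge 2^{1/p}+5/3$.
\end{lemma}
\begin{proof}
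Let $s$ be a zero of $\Phi$, and let $c$ be the critical point in a nodal interval adjacent to $s$. Put $M=|\Phi(c)|$ and $d=|s-c|$. By the mean value theorem, $|\Phi'(r)|=M/d$ at some $r$ strictly between $c$ and $s$. Integrating \eqref{ode} from $c$ to $r$ and using $|\Phi|\le M$, we get
$$
d^{1-p}\le\frac{|r^2-c^2|}{2r}\le\frac{|s^2-c^2|}{2s},
\qquad\text{hence}\qquad
d^p\ge\frac{2s}{s+c}.
$$
(The second inequality holds because $|r-c^2/r|$ grows as $r$ moves away from $c$.) If $c=0$, this gives $\nu_1\ge2^{1/p}$. If $0<c<s$, it gives $d\ge1$. If $c>s$, then either $d\ge1$, or $c<s+1<2s$ and so $d^p>2/3$. Summing the lengths $d$ along $[0,\nu_k]$ proves the lemma.
\end{proof}

The next three bounds are well known, see \cite{KF}, \cite{JLM} and \cite{AH}, respectively. We include their proofs.

\begin{lemma}\label{lem:test}
Let $\Omega$ be a disk, an annulus or a sector, with area $|\Omega|$ and perimeter $|\partial\Omega|$.
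\begin{itemize}
\item[\normalfont(a)] $\limsup_{p\to1+}\lambda_1(\Omega;p)\le|\partial\Omega|/|\Omega|$.
\item[\normalfont(b)] If $\Omega$ contains a disk of radius $\rho$, then $\limsup_{p\to+\infty}\lambda_1^{1/p}(\Omega;p)\le1/\rho$.
\item[\normalfont(c)] If $-\Delta_pu=\lambda u^{p-1}$ has a positive weak solution $u\in C^1(\Omega)$, then $\lambda\le\lambda_1(\Omega;p)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $m_\varepsilon$ be the area of $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}$, so that $m_\varepsilon/\varepsilon\to|\partial\Omega|$ as $\varepsilon\to0$. The Rayleigh quotient of $\min\{1,\operatorname{dist}(x,\partial\Omega)/\varepsilon\}$ is at most $\varepsilon^{-p}m_\varepsilon/(|\Omega|-m_\varepsilon)$. Let $p\to1+$ and then $\varepsilon\to0$.

(b) If $B_\rho(z)\subset\Omega$, use the cone $\max\{\rho-|x-z|,0\}$. Its quotient is $(p+1)(p+2)/(2\rho^p)$.

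(c) For $\varphi\in C_c^\infty(\Omega)$, test the equation with $|\varphi|^p/u^{p-1}$. With $t=|\varphi||\nabla u|/u$, Young's inequality gives
\[
\lambda\int_\Omega|\varphi|^p\,dx\le\int_\Omega\bigl(p\,t^{p-1}|\nabla\varphi|-(p-1)t^p\bigr)\,dx\le\int_\Omega|\nabla\varphi|^p\,dx.\qedhere
\]
\end{proof}

Finally, we use the isoperimetric inequality in its Sobolev form \cite{FF}:
\begin{equation}\label{iso}
4\pi\int_{\mathbb{R}^2}v^2\,dx\le\Bigl(\int_{\mathbb{R}^2}|\nabla v|\,dx\Bigr)^2,\qquad v\in C_c^1(\mathbb{R}^2).
\end{equation}
Applying it to $v=|u|^p$ is the usual step in the proof of Cheeger's inequality, cf.\ \cite{KF}.

\begin{lemma}\label{lem:Q}
$\liminf_{p\to1+}\lambda_\oplus(p)>4$.
\end{lemma}
\begin{proof}
Let $Q$ be the quarter-disk, so $|Q|=\pi/4$. If the claim fails, there are $q_j\to1+$ and $u_j\in C_c^\infty(Q)$ with $\int|u_j|^{q_j}\,dx=\pi/4$ and $\int|\nabla u_j|^{q_j}\,dx\le\pi+o(1)$. Put $v_j=|u_j|^{q_j}$. By Young's inequality,
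$$
\int_Q|\nabla v_j|\,dx\le\int_Q\bigl(|\nabla u_j|^{q_j}+(q_j-1)|u_j|^{q_j}\bigr)\,dx\le\pi+o(1).
$$
Now \eqref{iso} gives
$$
\int_Q(v_j-1)^2\,dx=\int_Qv_j^2\,dx-\frac\pi4\le o(1).
$$
Thus $v_j$ converges in $L^1(\mathbb{R}^2)$ to the indicator function of $Q$. The total variation is lower semicontinuous under this convergence, so $|\partial Q|\le\pi$. But $|\partial Q|=2+\pi/2>\pi$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:A}}
Say that a ball $B$ \textit{holds $k$ functions} if there are $u_1,\dots,u_k\in W_0^{1,p}(B)$ with $J(u_i)<0$ and $u_iu_j=0$ for $i\ne j$. This property persists when the ball is translated or enlarged.

A ball of radius $R>\nu_1$ holds one function, because the Rayleigh quotient of $\Phi(\nu_1|x|/R)$ on $B_R$ is $(\nu_1/R)^p<1$. Let $k\ge2$, and suppose that all balls of radius greater than $\nu_{k-1}$ hold $k-1$ functions. Place $k-1$ such functions in the ball $B_\rho(z)$ of Lemma~\ref{lem:slide}, and add $\varphi$ to the list. Then $B_{\nu_k}$, and hence every larger ball, holds $k$ functions. By induction, $B_{\nu_k}$ holds $k$ functions $u_1,\dots,u_k$ for every $k\ge2$.

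For $t\in S^{k-1}$ we have $J(\sum t_iu_i)=\sum|t_i|^pJ(u_i)<0$. Taking $h(t)=\sum t_iu_i/\|\sum t_iu_i\|_{L^p}$ in \eqref{minimax}, we obtain $\lambda_k(B_{\nu_k};p)<1$. By scaling, $\lambda_k(B_1;p)<\nu_k^p=\mu_k(p)$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
(i) The eigenfunction $\Phi(\nu_2|x|)$ vanishes in $B_1$ on a single circle. So it has no zeros in at least one of the domains $B_{1/2}$ and $A:=B_1\setminus\overline{B_{1/2}}$, and Lemma~\ref{lem:test}(c) yields
$$
\lambda_\circledcirc(p)\le\max\{\lambda_1(B_{1/2};p),\lambda_1(A;p)\}.
$$
The ratio of perimeter to area is $4$ for both $B_{1/2}$ and $A$, and it is $2+4/\pi$ for the half-disk. Hence Lemmas~\ref{lem:test}(a), \ref{lem:ode} and \ref{lem:Q} give, as $p\to1+$,
$$
\limsup\lambda_\ominus(p)\le2+\frac4\pi<\frac{11}3\le\liminf\lambda_\circledcirc(p)
\le\limsup\lambda_\circledcirc(p)\le4<\liminf\lambda_\oplus(p).
$$

(ii) The quarter-disk contains a disk of radius $\sqrt2-1$. Hence Lemmas~\ref{lem:test}(b) and \ref{lem:ode} give, as $p\to+\infty$,
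$$
\limsup\lambda_\oplus^{1/p}(p)\le1+\sqrt2<\frac83\le\liminf\lambda_\circledcirc^{1/p}(p).
$$
The inequality $\lambda_\ominus(p)<\lambda_\oplus(p)$ holds for every $p$. Indeed, let $\psi(r,\theta)$ be a first eigenfunction of the quarter-disk in polar coordinates. Then $\psi(r,\theta/2)$ is admissible on the half-disk. Its Rayleigh quotient is that of $\psi$ with $\psi_\theta$ replaced by $\psi_\theta/2$, and this is strictly smaller because $\psi_\theta\not\equiv0$. \qed

\subsection{Proof of Corollary \ref{cor}}
We argue by the intermediate value theorem, as in \cite{BD}. The functions $\mu_k(p)$ and $\tau_n(p)$ are continuous on $(1,+\infty)$, see \cite[Proposition 4.1]{dPM} and \cite{DM}. At $p=2$ they equal $\alpha_{0,k}^2$ and $\alpha_{n,1}^2$, where $\alpha_{m,l}$ is the $l$th positive zero of the Bessel function of order $m$.

(i) Since $\alpha_{2,1}=5.13\ldots<5.52\ldots=\alpha_{0,2}$, we have $\lambda_\oplus(2)<\lambda_\circledcirc(2)$. Together with Theorem~\ref{thm:B}(i), this gives $p_2$. The functions $\Phi(\nu_2|x|)$, $\Psi_2$ and the rotation of $\Psi_2$ by $\pi/4$ are linearly independent. To see this, evaluate a vanishing combination first at the origin and then on a nodal diameter of $\Psi_2$.

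(ii) Let $n$ be the integer part of $\pi(k-1)-0.1$, so that $n\ge6$. The function $m\mapsto\alpha_{m,l}-m$ is increasing for $m\ge0$, see \cite{IS}. As $\alpha_{1/2,k}=\pi k$ and $\alpha_{6,1}=9.93\ldots$, we get
$$
\alpha_{0,k}\le\pi k-\tfrac12<n+3.9<\alpha_{n,1},
$$
that is, $\mu_k(2)<\tau_n(2)$. Next, put $\beta=\pi/(2n)$. Then $\beta^2/6<1/(2n^2)<1/(10n+1)$, and therefore
$$
\sin\beta>\beta\Bigl(1-\frac{\beta^2}6\Bigr)>\frac{\pi}{2(n+0.1)}\ge\frac1{2(k-1)}.
$$
The sector with angle $\pi/n$ contains a disk of radius $\sin\beta/(1+\sin\beta)$. By Lemmas~\ref{lem:test}(b) and \ref{lem:ode},
$$
\limsup_{p\to+\infty}\tau_n^{1/p}(p)\le1+\frac1{\sin\beta}<2k-1\le\liminf_{p\to+\infty}\mu_k^{1/p}(p).
$$
Thus $\mu_k-\tau_n$ changes sign on $(2,+\infty)$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AH} W.~Allegretto, Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, Nonlinear Anal. 32 (1998), 819--830.

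\bibitem{AA} T.~V.~Anoop, K.~Ashok Kumar, Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality, arXiv:2202.04033.

\bibitem{ABS} T.~V.~Anoop, V.~Bobkov, S.~Sasi, On the strict monotonicity of the first eigenvalue of the $p$-Laplacian on annuli, Trans. Amer. Math. Soc. 370 (2018), 7181--7199.

\bibitem{ADS} T.~V.~Anoop, P.~Dr\'abek, S.~Sasi, On the structure of the second eigenfunctions of the $p$-Laplacian on a ball, Proc. Amer. Math. Soc. 144 (2016), 2503--2512.

\bibitem{BDG} J.~Benedikt, P.~Dr\'abek, P.~Girg, The second eigenfunction of the $p$-Laplacian on the disk is not radial, Nonlinear Anal. 75 (2012), 4422--4435.

\bibitem{BD} V.~Bobkov, P.~Dr\'abek, On some unexpected properties of radial and symmetric eigenvalues and eigenfunctions of the $p$-Laplacian on a disk, J. Differential Equations 263 (2017), 1755--1772. Statements are numbered as in arXiv:1605.01175.

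\bibitem{BK} V.~Bobkov, S.~Kolonitskii, On a property of the nodal set of least energy sign-changing solutions for quasilinear elliptic equations, arXiv:1707.02816.

\bibitem{CM} A.~M.~H.~Chorwadwala, R.~Mahadevan, An eigenvalue optimization problem for the $p$-Laplacian, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 1145--1151.

\bibitem{DM} M.~Degiovanni, M.~Marzocchi, On the dependence on $p$ of the variational eigenvalues of the $p$-Laplace operator, Potential Anal. 43 (2015), 593--609.

\bibitem{dPM} M.~del Pino, R.~Man\'asevich, Global bifurcation from the eigenvalues of the $p$-Laplacian, J. Differential Equations 92 (1991), 226--251.

\bibitem{DR} P.~Dr\'abek, S.~B.~Robinson, Resonance problems for the $p$-Laplacian, J. Funct. Anal. 169 (1999), 189--200.

\bibitem{FF} H.~Federer, W.~H.~Fleming, Normal and integral currents, Ann. of Math. 72 (1960), 458--520.

\bibitem{Hersch} J.~Hersch, The method of interior parallels applied to polygonal or multiply connected membranes, Pacific J. Math. 13 (1963), 1229--1238.

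\bibitem{Horak} J.~Hor\'ak, Numerical investigation of the smallest eigenvalues of the $p$-Laplace operator on planar domains, arXiv:1106.0602.

\bibitem{IS} E.~K.~Ifantis, P.~D.~Siafarikas, A differential equation for the zeros of Bessel functions, Applicable Anal. 20 (1985), 269--281.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist, J.~J.~Manfredi, The $\infty$-eigenvalue problem, Arch. Ration. Mech. Anal. 148 (1999), 89--105.

\bibitem{KF} B.~Kawohl, V.~Fridman, Isoperimetric estimates for the first eigenvalue of the $p$-Laplace operator and the Cheeger constant, Comment. Math. Univ. Carolin. 44 (2003), 659--667.

\bibitem{KL} B.~Kawohl, T.~Lachand-Robert, Characterization of Cheeger sets for convex subsets of the plane, Pacific J. Math. 225 (2006), 103--118.

\bibitem{PW} L.~E.~Payne, H.~F.~Weinberger, Some isoperimetric inequalities for membrane frequencies and torsional rigidity, J. Math. Anal. Appl. 2 (1961), 210--216.

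\bibitem{SS} J.~C.~Sabina de Lis, S.~Segura de Le\'on, The limit as $p\to1$ of the higher eigenvalues of the $p$-Laplacian operator $-\Delta_p$, Indiana Univ. Math. J. 70 (2021), 1395--1439.
\end{thebibliography}

\end{document}
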